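# Noise Sustained Propagation: exact transmission range and the choice of noise pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far weak additive noise can carry a kink along a pinned double quadratic chain. For global and for local noise we find, exactly to exponential order, the distances and read-out times at which the error probability vanishes. At equal kink speed, global noise has the longer range throughout the pinned regime. It is the best of all homogeneous Gaussian white noises above an explicit bias threshold, and it is not the best below that threshold. Periodically repeated sources at least double the range exponent of local noise as the period grows. A single source wired with alternating signs can exceed the exponent of global noise by an arbitrarily large factor.

## I. Introduction

Noise can carry a signal through a bistable array in which deterministic propagation fails [1,2]. Löcher, Chatterjee, Marchesoni, Ditto and Hunt [3] compared independent (local) sources with one common (global) source. In experiments and simulations they found a window of noise powers giving reliable transmission. They explained it, for the double quadratic (DQ) chain, as a competition between activated kink motion and spurious signals. Their theory reduces the kink to one coordinate and takes nucleation rates from the continuum limit. It does not determine the error probability or the distance at which the window closes.

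Later work obtained pulse transmission by parametric noise [4] and a Kramers law for pinned fronts in a reduced description [5]. Rigorous studies cover metastability on rings [6] and moving lattice fronts under weak noise [7]. The balance between nucleation and growth in infinite systems was established for lattice growth and Ising models by Dehghanpour and Schonmann [8] and by Cerf and Manzo [9]. We borrow their picture, and the use of superexponential estimates to bound a growth speed [9]. Góra [10] found numerically that anticorrelated noise improves array enhanced stochastic resonance. To our knowledge, neither the transmission range nor its optimum over noise correlations has been determined.

Here we treat both questions for the full stochastic DQ chain, without a collective coordinate. Section II defines the model, Sec. III states the results, and Sec. IV proves them.

## II. The Double Quadratic Chain

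The overdamped chain obeys, for $n\in\mathbb Z$,

$$\dot\phi_n=\epsilon(\phi_{n+1}-2\phi_n+\phi_{n-1})-\phi_n+\operatorname{sgn}\phi_n+F+\xi_n(t).\tag{1}$$

The noise is centered and Gaussian, with $\langle\xi_n(t)\xi_m(t')\rangle=2DC_{n-m}\delta(t-t')$ and $C_0=1$. We single out four patterns:

- *local*: $C_j=0$ for $j\ne0$;
- *global*: $C_j=1$;
- *$p$-periodic*: $C_j=1$ if $p$ divides $j$, and $0$ otherwise;
- *alternating*: $C_j=(-1)^j$.

For $\epsilon>0$ put

$$c=(1+4\epsilon)^{-1/2},\qquad \nu=\frac{1-c}{1+c},\qquad a=c-F,\qquad b=1-F .$$

We assume $0<F<c$, so that the noiseless kink is pinned [11].

Let $M=1-\epsilon\Delta$, where $\Delta$ is the lattice Laplacian. Its spectrum is $[1,c^{-2}]$. The kernel $\Gamma_j(t)$ of $e^{-tM}$ is that of a random walk killed at unit rate, and

$$\sum_j\Gamma_j(t)=e^{-t},\qquad G_j=\int_0^\infty\Gamma_j\,dt=c\nu^{|j|}.$$

Let $z$ be the stationary solution of $\dot z=-Mz+\xi$. Call site $n$ *flipped* if $\phi_n>0$, and let $S(t)$ be the set of flipped sites. Then Eq. (1) becomes

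$$\phi_n=-b+z_n+w_n,\qquad w_n(t)=2\int_{-\infty}^t\sum_{m\in S(t')}\Gamma_{n-m}(t-t')\,dt'.\tag{2}$$

For $t<0$ we prescribe $S=\emptyset$ (no signal) or $S=\{n\le0\}$ (injected kink). For $t\ge0$ we take the minimal solution, obtained by iterating Eq. (2) from no flips. It increases with $z$, with $F$ and with the prescribed past.

## III. Detection Criteria and Results

As in Ref. [3], the detector reports a signal if site $L$ is flipped at time $T$. This has probability $P_d$ with an injected kink and $P_f\le P_d$ without one. The total error is $P_e=P_f+1-P_d$.

The variance of $z_n$ is $sD$, where $s=\sum_jC_jG_j\in[c^2,1]$. Thus $s=1$, $c$ and $c^2$ for global, local and alternating noise. We set

$$\lambda=\frac1{2sD},\qquad L=\lceil e^{\lambda r}\rceil,\qquad T=e^{\lambda\tau}\qquad(r,\tau>0).$$

The *reliable region* $\mathcal R$ is the interior of the set of $(r,\tau)$ for which $P_e\to0$ as $D\to0$. Taking the interior requires reliability over a window of noise powers. The *delay exponent* is $\theta=\inf_{\mathcal R}(\tau-r)/r$. With $D$ tuned optimally, reliable transmission over $L$ sites takes time $L^{1+\theta+o(1)}$.

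Define

$$\mathcal T(\tau_*)=\{(r,\tau):r>0,\ r+a^2<\tau<\tau_*\},$$

$$\beta^2=b^2+4c\sum_{j\ge1}(1-\nu^j)(\nu^j-F)_+ .\tag{3}$$

**Theorem.** Let $\epsilon>0$ and $0<F<c$.

(i) For global noise, $\mathcal R=\mathcal T(b^2)$. For local noise, $\mathcal R=\mathcal T(\tau_{\rm loc})$, where
$$\tau_{\rm loc}=\tfrac12(a^2+\beta^2)<b^2.$$
In both cases $P_e\to1$ if $\tau>\tau_*$ or $\tau<\min(\tau_*,r+a^2)$, with $\tau_*=b^2$ or $\tau_{\rm loc}$ respectively.

(ii) Each point of $\mathcal T(\beta^2)$ lies in the reliable region of $p$-periodic noise for all large $p$.

(iii) If $a<2c^2<b$, alternating noise has $\mathcal R\supset\mathcal T(\tau_{\rm alt})$, where
$$\tau_{\rm alt}=b^2+\frac{(b-2c^2)^3}{12c^2}.$$

(iv) Let $F_*=\max(\nu,\,1-2c^2)$. If $F>F_*$, every covariance $C$ has $\mathcal R\subset\mathcal T(b^2)$, so global noise minimizes $\theta$. If $F<F_*$, periodic or alternating noise has strictly smaller $\theta$ than global noise.

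In the original variables, the window in (i) is asymptotically

$$\frac{a^2}{2s\ln(T/L)}<D<\frac{\tau_*}{2s\ln T}.$$

It closes at $r_{\max}=\tau_*-a^2$, and $\theta=a^2/r_{\max}$. All four patterns move the kink at speed $e^{-\lambda a^2+o(\lambda)}$, so the following table compares them at equal speed.

| Noise | Range exponent $r_{\max}$ | Value at $\epsilon=2$, $F=1/5$ |
|---|---|---|
| local | $(\beta^2-a^2)/2$ | 0.436 |
| global | $b^2-a^2$ | 0.622 |
| alternating | $\ge\tau_{\rm alt}-a^2$ | $\ge0.766$ |
| periodic, $p\to\infty$ | $\ge\beta^2-a^2$ | $\ge0.872$ |

## IV. Theory

### A. The Gaussian background

A *slot* is a time interval of length $\lambda$. An event is *likely* if its probability tends to one. It is *overwhelming* if it fails with probability smaller than every exponential in $\lambda$. All regions below have size $e^{O(\lambda)}$, so overwhelming events may be assumed to hold everywhere in them.

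We use three facts, valid for every $C$.

**(G1)** For a space-time box $B$, let $m(B)=\langle\sup_Bz\rangle$. The Borell–TIS inequality [12] states that
$$\operatorname{Prob}\big(|\sup\nolimits_Bz-m(B)|>x\big)\le2e^{-\lambda x^2}.$$
For one site and unit time, $m=O(\lambda^{-1/2})$. Hence $|z_n|$ exceeds $x$ during a time $t$ with probability at most $(1+t)e^{-\lambda x^2+o(\lambda)}$.

**(G2)** Cut off the kernel in the stochastic convolution for $z$ at times above $\lambda$ and distances above $\lambda^2$. The remainder is Gaussian, with exponentially small mean supremum per site and unit time. So it is overwhelmingly below $1/\lambda$. Our conditions on $z$ tolerate this error, and we use the truncated field whenever independence is needed. Events more than a slot apart are then independent. For local noise, so are events more than $2\lambda^2$ sites apart.

**(G3)** The normalized autocorrelation of $z_n$ is
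$$\rho(t)=s^{-1}\sum_jC_j\int_t^\infty\Gamma_j\,dt'.$$
It is a mixture of exponentials with rates in $[1,c^{-2}]$. A *push of height $x$* at $(n,t_0)$ is the event that $z_n(t_0+t)\ge x\rho(t)-\lambda^{-1/4}$ for $0\le t\le\lambda$. Its probability is at least $e^{-\lambda x^2-o(\lambda)}$. Indeed, $z_n(t_0+t)-\rho(t)z_n(t_0)$ is independent of $z_n(t_0)$, and by (G1) it is likely to stay within the tolerance.

Also $|\dot w_n|\le2+4\epsilon$, so an inequality between such fields that holds with a fixed margin persists for a fixed time. We continue comparisons in time by this remark. It makes them insensitive to the convention at $\phi_n=0$.

Finally, $P_f$ increases with $T$. This follows by restarting the no-signal chain later and using monotonicity and stationarity.

### B. Droplets

Put

$$g_j=b-2\sum_{l=1}^jG_l=a+(1-c)\nu^j,\qquad h_j=2c-g_{j-1}.$$

The gaps $g_j$ decrease from $b$ to $a$, and the margins $h_j$ increase to $c+F$. They satisfy

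$$g_j-h_j=2(\nu^j-F),\qquad g_j+h_j=2c(1-\nu^j).\tag{4}$$

Call an interval *set* if it has been flipped throughout the last slot. A set interval of at least $j$ sites generates $w\ge b+h_j-o(1)$ on itself and $w\ge b-g_j-o(1)$ on its two neighbors. It stays flipped as long as $z\ge-h_j+\eta$ on it, for any fixed $\eta>0$.

A site that crosses the threshold might fall back at once. We say that the noise *latches at $g$* if $g<2c^2$, or if $g<2c$ and all $C_j\ge0$.

**Lemma 1.** Suppose the noise latches at $g>0$, and the other sites contribute at least $b-g-o(1)$ to $w_n$ during a slot. Then a push of height $x>g$ at its start keeps $n$ flipped throughout the slot.

*Proof.* Let $Q(t)=2\int_0^t\Gamma_0\,dt'$. We first show that

$$g(1-\rho)\le Q.\tag{5}$$

For $g<2c^2$, this follows from $\rho,\Gamma_0\ge e^{-t/c^2}$. For $C_j\ge0$, note that the killed walk reaches $j$ with probability $\nu^{|j|}$. Hence $\int_0^t\Gamma_j\le\nu^{|j|}Q/2$, and summation gives $1-\rho\le Q/2c$.

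While $n$ remains flipped, $\phi_n\ge-g+x\rho+Q-o(1)$. The function $-g+x\rho+Q$ is positive by Eq. (5) and tends to $2c-g>0$. So its infimum is positive. ∎

The global case of this computation gives an inequality that we shall need again:

$$Q(t)\ge2c(1-e^{-t}).\tag{6}$$

**Lemma 2.** Suppose $g_j<y<y'<h_j$ and the noise latches at $g_j$. Let an interval $J$ of $O(\lambda^4)$ sites contain a set interval of $j$ sites. Overwhelmingly, all of $J$ becomes set within time $e^{\lambda y^2}/\lambda^2$, provided $z\ge-y'$ on $J$ meanwhile.

*Proof.* Fix $x\in(g_j,y)$. By (G2) and (G3), it is overwhelming that every site receives a push of height $x$ in every time interval of length $e^{\lambda y^2}/\lambda^7$. The set interval cannot shrink, and Lemma 1 enlarges it one site at a time. ∎

We next collect some static quantities. For weights $\mu_n$ of finite support, let
$$E(\mu)=2b\sum_n\mu_n-2\,\mu\cdot G\mu .$$
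We identify sets with their indicators and write $E_j$ for the value on an interval of $j$ sites. Since $G_j$ is positive and decreases in $|j|$,

$$E(X)\ge E_{|X|},\qquad E_{i+j}\le E_i+E_j .\tag{7}$$

Moreover $E_j-E_{j-1}=2(c-h_j)$. The numbers $\beta_j^2=2cE_j+g_j^2$ therefore obey

$$\beta_0=b,\qquad\beta_j^2-\beta_{j-1}^2=g_j^2-h_j^2 .\tag{8}$$

Define $k\ge0$ by $\nu^{k+1}<F\le\nu^k$. Equation (4) gives
$$\beta=\beta_k,\qquad 0=E_0<\dots<E_k,\qquad g_{k+1}<h_{k+1},\qquad g_k<2c.$$

We need two further inequalities:

$$\beta^2-b^2<b^2-a^2,\qquad h_k,\ g_{k+1}\le\tfrac12(a+b)<\sqrt{\tau_{\rm loc}},\tag{9}$$

where $h_k$ is omitted if $k=0$. The first is the claim $\tau_{\rm loc}<b^2$.

In the first, the left side is convex in $F$ and the right side is linear. Both equal $1-c^2$ at $F=0$, so it suffices to check $F=c$. If $\nu\le c$, the left side vanishes there. Otherwise the claim is equivalent to
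$$\sum_{j\ge1}(1-\nu^j)\min(\nu^j,c)>\tfrac12(1-c).$$
Let $m\ge2$ be the first index with $\nu^m\le c$. The terms $j\ge m$ sum to more than $(1-c)c\nu/(1-\nu)=(1-c)^2/2$. The term $j=m-1$ is at least $c(1-\sqrt c)\ge c(1-c)/2$. Together they prove the claim.

For the second, write $g_j=a+(b-a)\nu^j$. We have $\nu^{k+1}\le\min(\nu,c)<1/2$, which bounds $g_{k+1}$. If $\nu\le1/2$, then $h_k\le g_k\le(a+b)/2$. If $\nu>1/2$, then $h_k<c<1/3<(a+b)/2$. Finally, $\tau_{\rm loc}\ge(a^2+b^2)/2>(a+b)^2/4$.

### C. Kink motion

The kink moves through a medium that may contain small droplets. We handle these by comparison with a second family of sets $S'(t)$, which generates a field $w'$ through Eq. (2).

Fix $0<\delta<1-c$ and an integer $K$. Call $S'$ a *reference* on an interval $J$ if, at all times considered:

- **(R1)** every $n\in J$ with $z_n+w'_n>b-\delta$ belongs to $S'$;
- **(R2)** any $\lambda$ consecutive sites of $J$ include $3K$ consecutive sites on which $w'\le1-c-\delta$.

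The empty family is a reference wherever $z\le b-\delta$. The chain is *dominated* on $J$ at time $t$ if $S\cap J\subset S'$ during $[t-\lambda,t)$.

**Lemma 3.** Let $0<y<a$ and let $K$ be large. Suppose $S'$ is a reference on $J$ during a period of length $e^{\lambda y^2}$. Overwhelmingly, domination on $J$ at one time persists for the rest of the period, except on $\lambda^3$ sites at each end.

*Proof.* Under domination, $w\le w'+\delta/2$ at distance at least $K$ inside $J$. Indeed, outside sites contribute $O(\nu^K)$ and earlier times $O(e^{-\lambda})$. By (R1) and the bound on $\dot w$, the inclusion $S\subset S'$ persists there for a fixed time. So domination can lose only $O(\lambda)$ sites per slot.

Fix $y'\in(y,a)$. By (R2), within $O(\lambda)$ sites of each end there is a block of $3K$ sites with $w\le1-c$. Call its middle third a *wall*, and count time from the present.

On the wall, the existing field contributes at most $(1-c)e^{-t}+O(\nu^K)$ to $w$. While the wall is unflipped, new flips on the nearer side contribute at most
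$$2\sum_{j\ge1}\int_0^t\Gamma_j\,dt'=1-e^{-t}-\tfrac12Q\le(1-c)(1-e^{-t}),$$
by Eq. (6). Those on the farther side contribute $O(\nu^{K/2})$. Thus $\phi_n\le z_n-a+O(\nu^{K/2})$, and the wall stays unflipped as long as $z\le y'$ on it. Domination then persists from wall to wall, since the sites in between lie at depth at least $K$.

Call a slot bad if $z>y'$ somewhere in the two end zones of $\lambda^3$ sites. By (G1) and (G2), applied separately to even and odd slots, more than $\lambda$ bad slots occur with probability at most
$$2\big(e^{-\lambda(y'^2-y^2)+o(\lambda)}\big)^{\lambda/2}.$$
After each bad slot we choose new walls. The total loss is $O(\lambda^2)$ sites. ∎

Apply the lemma period by period to

$$J=[L-\ell,L+\ell],\qquad\ell=\lambda^4\lceil Te^{-\lambda y^2}\rceil.\tag{10}$$

If $\tau<r+a^2$ and $y$ is close to $a$, then $\ell<L$, so an injected kink starts outside $J$. We obtain the following.

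**Silence criterion.** Take $y$ close to $a$. Suppose it is likely that a reference exists on $J$ up to time $T$, with $L\notin S'(T)$. Then $P_f\to0$. If $\tau<r+a^2$, then also $P_d\to0$.

By (G1), the empty reference meets this criterion for every noise when $\tau<(a^2+b^2)/2$.

The proof of Lemma 3 did not use the sign of $F$. Reflecting $\phi\to-\phi$ gives a version for *holes*, that is, unflipped sites. In it, $z,a,b$ are replaced by $-z,\ c+F,\ 1+F$.

**Lemma 4.** Suppose the noise latches at $a$, and let $y>a$. Suppose $J_m=[m-\lambda^4,m+\lambda^4]$ is set at time $0$ and $|L-m|e^{\lambda y^2}\le T$. Then $L$ is likely to be flipped at time $T$ in either of two cases:

(a) $\tau<(1+F)^2$;

(b) $P_f\to0$, and the no-signal chain is likely to satisfy (R2) on $\mathbb Z$ up to time $T$.

In (b), $K$ is a large constant determined by $\epsilon,F,y,\delta$.

*Proof.* Decrease $y$ so that $y<c$. Choose $K$ so that Lemma 3 applies to holes with $y'=c$, the noise latches at $g_K$, and $g_K<y<c<h_K$.

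In case (a), use the empty reference for holes. It is needed on only $O(\lambda^4)$ prescribed sites at a time, so by (G1) it is likely to be valid throughout. In case (b), use the flipped set of the no-signal chain driven by $-z$. It satisfies (R1) for holes when $\delta\le2F$.

Suppose holes are dominated on $J_m$ at the start of a period of length $e^{\lambda y^2}$. By Lemma 3 they remain dominated on most of it. Let $J^*$ be the concentric interval of twice the length. As above, $z<-c$ occurs on $J^*$ in at most $\lambda$ slots. So there is a stretch of time of length $e^{\lambda y^2}/2\lambda$ with $z\ge-c$ on $J^*$.

At the start of that stretch, a wall for holes provides $K$ consecutive sites that stay flipped. After one slot they are set, and Lemma 2 then sets all of $J^*$. By Lemma 3, holes are dominated on both $J_{m-1}$ and $J_{m+1}$ at the end of the period.

We can therefore move $m$ to $L$, one site per period, and keep it there. At time $T$, site $L$ can be a hole only if it belongs to the reference. This has vanishing probability. ∎

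An injected kink supplies a set interval with $m=-\lambda^4$. Under (a) or (b), therefore, $P_d\to1$ whenever $\tau>r+a^2$.

### D. Global noise

Here $z_n$ does not depend on $n$. For $\tau<b^2$, the empty reference is likely to be valid on all of $\mathbb Z$. The silence criterion and Lemma 4(a) settle this range.

For $\tau>b^2$ we may assume $\tau<(1+F)^2$, since $P_f$ increases with $T$. A push of height $x\in(b,\sqrt\tau)$ is likely before $T/2$. It flips the whole chain for a slot, because
$$\phi_n\ge-b+xe^{-t}+2(1-e^{-t})-o(1)>0.$$
By (G1), the chain is likely to stay flipped until $T$. Hence $P_f\to1$, which proves (i) for global noise.

### E. Local and periodic noise before nucleation

Under $p$-periodic noise, the no-signal chain is a ring of $p$ sites with independent sources.

**Lemma 5.** Fix $\delta>0$ and a sufficiently large integer $d$. Suppose
$$(2k+4)d\le p\le e^{\lambda(b^2-\delta)},\qquad pT\le e^{\lambda(\beta^2-\delta)}.$$
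Then it is likely that, up to time $T$, no $d$ consecutive sites of the ring contain more than $k$ flipped sites. A given site is likely to be unflipped at time $T$.

*Proof.* The field $\psi=z+w$ is a gradient diffusion with invariant measure $\pi\propto e^{-U/D}$, where
$$U(\psi)=\tfrac12\psi\cdot M\psi-2\sum_n(\psi_n-b)_+ .$$
Split a set of sites into clusters by linking sites at distance at most $d$. Call the set admissible if each cluster has at most $k$ sites. Let $W$ be the closed set of configurations whose flipped set is admissible, and let $\pi_W$ be $\pi$ conditioned on $W$.

*Initial data.* The Holley–Preston theorem [13] states that a probability density $f_1$ stochastically dominates $f_2$ if $f_1(x\vee y)f_2(x\wedge y)\ge f_1(x)f_2(y)$. Here $U(x\vee y)+U(x\wedge y)\le U(x)+U(y)$.

Let $\gamma$ be the Gaussian law of $z(0)$. The theorem shows that $\pi_W$ dominates $\gamma$ conditioned on having no flips, since joining with an unflipped configuration does not change a flipped set. This conditioning event is likely, by the bound on $p$. By monotonicity we may therefore start from $\pi_W$.

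The theorem also shows that $\pi_W$ is dominated by $\gamma$ shifted upward by $2$, since their density ratio is decreasing. So it is likely that $|\psi_n|=O(\lambda)$ everywhere up to time $T$.

*Weight near the boundary of $W$.* Let $W'\subset W$ consist of the configurations for which $\{n:\psi_n\ge b-1/\lambda\}$ is not admissible. Add the sites of this set to the flipped set one at a time, until admissibility first fails at a site $n$. Write the offending cluster as $X\cup\{n\}$.

Either $X$ is a single cluster of $k$ sites (empty if $k=0$), or it consists of two clusters $X_1,X_2$. In the second case each has at most $k$ sites, and together they have at least $k$. Label them so that $X_2$ is at distance more than $d/2$ from $n$.

Put $\alpha=g_k/2c\in(0,1)$ and $\mu=1_X+\alpha1_{\{n\}}$. Direct expansion gives
$$E(\mu)=(1-\alpha)E(X)+\alpha E(X\cup\{n\})+2c\alpha(1-\alpha).$$
In the two-cluster case, $E(X_2)\ge E_{k-|X_1|}$, and $X_2$ interacts with the rest by $O(\nu^{d/2})$. In both cases Eq. (7) therefore bounds $E(X)$ and $E(X\cup\{n\})$ below by $E_k$ and $E_{k+1}$, up to this error. Hence

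$$E(\mu)\ge\beta^2/2c-O(\nu^{d/2}).\tag{11}$$

Let $I$ be the interval of sites at distance less than $d$ from $X\cup\{n\}$, and condition on $\psi$ outside $I$. The two sites adjacent to $I$ are unflipped. The conditional law is proportional to
$$1_W\,e^{2\sum_I(\psi_m-b)_+/D}\,\gamma_I,$$
where $\gamma_I$ is Gaussian with covariance entrywise at most $DG$. By the maximum principle, its mean is at most $2b\nu^d$ on $X\cup\{n\}$, and at most $2\epsilon b/(1+2\epsilon)<b$ on $I$. Configurations with no flips in $I$ thus make the normalization at least $1/2$.

On the event considered, $\sum_I(\psi_m-b)_+\le\mu\cdot(\psi-b)+|I|/\lambda$. Gaussian integration bounds its conditional probability by
$$2\exp\{-[E(\mu)-O(\nu^d)-o(1)]/D\}.$$
There are $O(p)$ choices of $(X,n)$, and $1/2cD\ge\lambda$. For large $d$, Eq. (11) gives
$$\pi_W(W')\le p\,e^{-\lambda(\beta^2-\delta/2)}.$$

Now apply the same estimate with $\mu=1_X$ to the cluster $X$ of a given flipped site. For $k\ge1$ we have $E(X)\ge E_1>0$, so that site is flipped with vanishing $\pi_W$-probability. For $k=0$ this is trivial.

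*Dynamics.* Use a time grid of spacing $\lambda^{-3}$. It is likely that no coordinate moves by $1/\lambda$ within any step, because the drift is $O(\lambda)$ and the noise increments have variance $O(\lambda^{-4})$. An exit from $W$ then requires a visit to $W'$ at a grid time.

Since $\pi_W\le\pi/\pi(W)$ and $\pi$ is invariant, any subset of $W$ has at most its $\pi_W$-probability at each time. Summing over the grid proves the first claim. Applying the same bound at time $T$ proves the second. ∎

On the event of Lemma 5, Eq. (2) shows that $w$ sums to at most $2k$ over any $d$ consecutive sites. For large $d$ this implies (R2). With $p$ fixed and large, Lemma 4(b) now proves (ii). The choice of $p$ is uniform near each point of $\mathcal T(\beta^2)$.

For local noise with $\tau<\tau_{\rm loc}$, take $J$ as in Eq. (10). Drive a ring of $p=4\ell$ sites by the sources nearest to $L$. Its truncated Gaussian field agrees on $J$ with that of the chain. Give the ring a slightly larger bias, so that its flipped set satisfies (R1).

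The hypotheses of Lemma 5 hold, because $2\tau-y^2<\beta^2$, $\tau<b^2$, and $\beta$ is continuous in $F$. The silence criterion and Lemma 4(a) settle the range $\tau<\tau_{\rm loc}$.

### F. Nucleation by local noise

It remains to show that $P_f\to1$ for $\tau>\tau_{\rm loc}$. Again we may assume $\tau<(1+F)^2$.

Let $i\le k$ be the least index with $g_i<2c$, and fix a small $\eta>0$. For $i\le j\le k$ we construct an increasing event $A_j$, depending on $z$ on sites $1,\dots,j+1$ during a time $t_j$. It forces these sites to be set at the end, from any initial state, and

$$\operatorname{Prob}(A_j)\ge t_j\,e^{-\lambda(\beta_j^2+O(\eta))}.\tag{12}$$

*The first stable droplet.* We reverse a relaxation path, as in Ref. [14]. Work with the higher threshold $b+\eta$, also in $U$. Put
$$\psi^*=2G\big(1_{[1,i]}+\alpha1_{\{i+1\}}\big),\qquad\alpha=(g_i+\eta)/2c<1 .$$
This is a convex combination of the fields of the intervals $[1,i]$ and $[1,i+1]$. Hence $\psi^*\ge b+\eta$ on $[1,i+1]$ and $\psi^*\le b+\eta$ outside $[1,i]$.

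The minimal noiseless solution $\psi(t)$ starting at $\psi^*$ stays below $\psi^*$, so its flips stay in $[1,i]$. Since $h_j\le0$ for $j\le i$, sites $i,i-1,\dots,1$ unflip for good in turn. Then $\psi\to0$ exponentially, and
$$\int_0^\infty|\dot\psi|^2dt=U(\psi^*)\le E_i+2c\alpha^2+O(\eta)=\beta_i^2/2c+O(\eta).$$

The path $\chi(t)=\psi(-t)$, $t\le0$, is produced by the force $v=2\dot\chi$. Continue it for $t>0$ with $v=0$ and with $[1,i+1]$ flipped. This keeps $\chi\ge\psi^*$.

Let $z^v$ be the linear response to $v$. Let $A_i$ be the event that $z\ge z^v-\eta/2$ on $[1,i+1]$, from the first flip of $\chi$ until time $\lambda$. On $A_i$, the true flipped set contains that of $\chi$.

By the Cameron–Martin formula, shifting a symmetric event by $z^v$ multiplies its probability by at least $\exp(-\int|v|^2dt/4D)$. Apply this to the likely event that $|z|\le\eta/2$ on these sites and times. This gives Eq. (12) with $t_i=\lambda+O(1)$.

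*Further sites.* For $j>i$, let $t_j=2e^{\lambda(h_j-2\eta)^2}$. Let $A_j$ require all of the following:

1. In the first half of this time, at least one of order $t_j/t_{j-1}$ independent copies of $A_{j-1}$ occurs.
2. In the second half, site $j+1$ receives a push of height $g_j+\eta$.
3. Throughout, $z\ge-h_j+\eta$ on $[1,j+1]$.

By Lemma 1 these conditions set $[1,j+1]$. Since $h_j\le\min(\beta_{j-1},g_j)$, the first two have probabilities at least $t_je^{-\lambda(\beta_{j-1}^2+O(\eta))}$ and $e^{-\lambda(g_j^2-h_j^2+O(\eta))}$. The third is likely.

Increasing events of a Gaussian field with nonnegative covariances are positively correlated [15]. Multiplying the three bounds and using Eq. (8) gives Eq. (12).

*The false alarm.* By Eq. (9), $t_k\ll T$. Take $y>a$ close to $a$, and pack independent copies of $A_k$ into the box

$$B=\{|n-L|\le\tfrac14Te^{-\lambda y^2}\}\times[0,T/4].\tag{13}$$

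In each trial also require $z\ge-\eta$ at the final time, within $\lambda^2$ sites of the droplet. This extra event is increasing and likely. The expected number of successes is at least $e^{\lambda(2\tau-y^2-\beta^2-O(\eta))}$, which diverges. So a success is likely.

The first success ends at a stopping time $\sigma$. Afterwards $z(\sigma+t)$ equals $e^{-tM}z(\sigma)$ plus the response to fresh noise. It is therefore likely that $z\ge-2\eta$ on the droplet for one more slot, so the droplet stays set. From then on the truncated field is independent of the past.

By Lemma 2 with $j=k+1$, (G1) and Eq. (9), the droplet is likely to grow to a set interval $J_m$ in time $o(T)$. Lemma 4(a) carries it to the detector. Thus $P_f\to1$, and (i) is proved.

### G. Alternating noise

Put $\Lambda=c^{-2}$ and $x_0=2/\Lambda$, so that $a<x_0<b$. Now $z_n=(-1)^nZ$, where $Z$ is a stationary Ornstein–Uhlenbeck process of rate $\Lambda$. Its action on $[t_0,t_1]$ is

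$$\begin{aligned}\mathcal A(\zeta)&=\zeta(t_0)^2+\int\frac{(\dot\zeta+\Lambda\zeta)^2}{2\Lambda}\,dt\\&=\frac{\zeta(t_0)^2+\zeta(t_1)^2}2+\int\frac{\dot\zeta^2+\Lambda^2\zeta^2}{2\Lambda}\,dt .\end{aligned}\tag{14}$$

Restriction to a subinterval does not increase $\mathcal A$. On a window of fixed length, the probability that $Z$ is at uniform distance more than $\eta$ from $\{\mathcal A\le\tau+\eta\}$ is at most $e^{-\lambda(\tau+\eta)+o(\lambda)}$ [14]. It is therefore likely that this happens in no window up to time $T$.

Fix $\tau<\tau_{\rm alt}$ and a small $\eta$, and consider the no-signal chain. Call a time *active* if $S\ne\emptyset$. Let $\omega$ solve $\dot\omega=-\omega+2\cdot1_{\rm active}$ with $\omega(0)=0$. Then $w_n\le\omega$, and $|Z|>b-\omega$ at active times.

Suppose $\omega$ first reaches $b-x_0-\eta$ at a time $t_1\le T$. Let $t_0$ be the last earlier time with $\omega=\eta$. Within $[t_0,t_1]$, every interval of length $\ln(2/\eta)$ contains an active time, at which $|Z|>x_0+\eta$. By the second form of Eq. (14), each such interval costs an approximating path a fixed action. So $t_1-t_0$ is bounded by a constant, and one window covers $[t_0,t_1]$.

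Let $\zeta$ be the approximating path there, and put $Y=|\zeta|$, which has the same action. Let $u(t)$ be the active time elapsed since $t_0$, and define
$$b'=b-2\eta,\qquad q=b'-x_0-2u,\qquad\kappa=(Y-x_0-q)_+ .$$
Since $\omega\le\eta+2u$, we have $Y\ge x_0+q$ at active times, and $q$ reaches zero by $t_1$. Active times accumulate at $t_0$, so $Y(t_0)=b'+\kappa(t_0)$.

While $q\ge0$, almost everywhere,
$$\frac{(\dot Y+\Lambda Y)^2}{2\Lambda}\ge q\dot\kappa+\frac\Lambda2q^2\,1_{\rm active}.$$
To see this, bound the left side below by $q(\dot Y+\Lambda Y)-\Lambda q^2/2$. At active times $\dot Y=\dot\kappa-2$ and $\Lambda Y\ge2+\Lambda q$. At inactive times with $\kappa>0$ we have $\dot Y=\dot\kappa$ and $Y\ge q$. At almost all remaining times the right side vanishes.

Integrate until $q=0$. Since $q$ decreases, $\int q\dot\kappa\,dt\ge-b'\kappa(t_0)$. Hence
$$\mathcal A\ge b'^2+\frac\Lambda{12}(b'-x_0)^3>\tau+\eta$$
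for small $\eta$, a contradiction.

It is thus likely that $w_n\le b-x_0-\eta<1-c-\eta$ everywhere up to time $T$. This gives (R2). A false alarm then requires $|Z(T)|>x_0$, so $P_f\to0$. The noise latches at $a<2c^2$, and Lemma 4(b) proves (iii).

### H. When global noise is optimal

Suppose first that $F<F_*$. If $F<\nu$, then $\beta>b$, and (ii) gives a smaller $\theta$ than global noise. Otherwise $\nu\le F<1-2c^2$, so $b>2c^2$ and $a\le c-\nu<2c^2$. The last inequality is equivalent to $2c^3+(1-c)^2>0$. Then (iii) gives a smaller $\theta$.

Now let $F>F_*$ and let $C$ be arbitrary. Then $g_1<h_1$ and $b<2c^2$, so the noise latches at every $g_j$.

**Lemma 6.** Let $g_1^2<\tau<(1+F)^2$, and let $B$ be the box (13) for some $y>a$. If $\liminf m(B)>b$, then $P_f\to1$.

*Proof.* By (G1), halving a box changes $m$ by $o(1)$. So for small $\delta$ there is a sub-box with $m=b+2\delta+o(1)$. By (G1) again, it is likely that $z$ reaches $b+\delta$ in the sub-box, while $|z|\le b+3\delta$ within $\lambda^2$ sites of it.

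Stop at the first time $\sigma$ at which a site $n$ of the sub-box has $z_n\ge b+\delta$. During the next slot it is likely that
$$z_n(\sigma+t)\ge(b+\delta)\Gamma_0-(b+3\delta)(e^{-t}-\Gamma_0)-o(1).$$
From $\dot\Gamma_0\ge-(1+2\epsilon)\Gamma_0$ and $\Gamma_0\le e^{-t}$ we get
$$1-\Gamma_0\le(\tfrac12+\epsilon)Q,\qquad e^{-t}-\Gamma_0\le\epsilon Q.$$
While $n$ remains flipped, $w_n\ge Q$, and therefore
$$\phi_n\ge\delta\Gamma_0+\Big(1-\frac b{2c^2}-3\epsilon\delta\Big)Q-o(1).$$
For small $\delta$ this is bounded below by a positive constant. Site $n$ thus becomes set. Lemma 2 with $j=1$ and Lemma 4(a) finish the argument, as in Sec. IV F. ∎

If $b^2<\tau<(1+F)^2$, a push of fixed height above $b$ is likely at site $L$ alone. By (G1), Lemma 6 applies. Since $P_f$ increases with $T$ and $\mathcal R$ is open, every point of $\mathcal R$ has $\tau<b^2$.

Suppose some $(r,\tau)\in\mathcal R$ had $\tau<r+a^2$. Because $P_d\to1$, the empty reference cannot meet the silence criterion along any subsequence. Hence $\tau\ge(a^2+b^2)/2>g_1^2$, using Eq. (9) with $k=0$. By (G1) we also have
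$$\liminf m(J\times[0,T])\ge b$$
for the interval (10), for every $y<a$ close to $a$.

Keep $L$ fixed, replace $T$ by $Te^{\lambda\delta}$, and replace $D$ by $(1+\delta)D$. For small $\delta$, the new exponents $\big((1+\delta)r,\,(1+\delta)(\tau+\delta)\big)$ still lie in $\mathcal R$.

Form the new box (13) with $y^2=(1+\delta)a^2$. Its half-width is $\frac14Te^{\lambda(\delta-a^2)}$, so it contains $J\times[0,T]$ when $J$ is formed with $y^2>a^2-\delta$. The field $z$ has been multiplied by $\sqrt{1+\delta}$. Lemma 6 then gives $P_f\to1$, a contradiction.

Since $\mathcal R$ is open, $\mathcal R\subset\mathcal T(b^2)$. This proves (iv).

## V. Summary

For the DQ chain, the noise window observed in Ref. [3] has sharp edges in the weak-noise limit, and it closes at an explicit, exponentially large distance.

At equal kink speed, local noise faces a nucleation barrier at least as high as that of global noise. It loses because it can nucleate at exponentially many places. Periodic noise keeps the higher barrier and removes this multiplicity.

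Alternating noise gains by a different mechanism: its excursions decay too quickly for a flipped site to hold. For strong coupling and $c-F<2c^2$, its range exponent is at least $(1+o(1))\epsilon/3$ times that of global noise. Since $F_*<c$ only when $\epsilon<3/4$, global noise is never optimal for $\epsilon\ge3/4$.

The results concern exponents, identical DQ elements and the threshold detector. We have not determined prefactors, the borderline case $F=F_*$, or the best covariance for $F<F_*$.
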